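\documentclass[letterpaper, 11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Questions}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zi}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
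\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\bir}{\sim_{\mathrm{bir}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\abs}{\mathrm{abs}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}

\title{A Torelli theorem for logarithmic volume forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Torelli theorem for all complex projective varieties with a logarithmic volume pluriform, in every dimension and every Kodaira dimension. The form may have arbitrary zeros. If its relative periods are constant in a family, then any two fibers are related by a birational map preserving the form. In a bounded family, the polarized periods determine the birational type up to finitely many possibilities. As an application, the period map of a regular pluricanonical form is constant exactly along the birationally trivial deformations.
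\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study pairs $(X,\omega)$, where $X$ is a smooth complex projective variety of dimension $n$ and $\omega$ is a \emph{logarithmic volume pluriform}. This means that $\omega$ is a non-zero rational section of $mK_X$ whose poles have order at most $m$ on every smooth model of $X$. We write $(X,\omega)\bir(X',\omega')$ if some birational map $X\dashrightarrow X'$ pulls $\omega'$ back to $\omega$. These birational types generate the Burnside groups of \cite{CLKT23,Ser26}. They include all log canonical Calabi--Yau pairs with rational coefficients, and every variety of non-negative Kodaira dimension carries such a form.

Torelli theorems for these pairs come from two classical sources. In dimension one, an abelian differential is locally determined by its integrals over closed loops and over paths joining its zeros. These are the period coordinates of Teichm\"uller theory, and they have analogues for pluridifferentials \cite{DM86,Vee90,Vee93,BCGGM19}. In higher dimensions the theory mostly concerns forms \emph{without zeros}. The local Torelli theorem for K-trivial manifolds was extended to canonical singularities by Kawamata \cite{Kaw85} and to klt Calabi--Yau pairs by Ambro \cite{Amb05}; see \cite{GHK15,Lut24} for log Calabi--Yau surfaces and certain threefolds. Serebrennikov \cite{Ser26} showed that a family of klt Calabi--Yau pairs is isotrivial over each connected component of a fiber of the period map. In particular, periods determine the members of a bounded family of such pairs up to finitely many possibilities.

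Once $\omega$ has zeros, the Hodge structure on $H^n(X)$ is not enough: the period map of surfaces of general type can have positive-dimensional fibers \cite{Tod80}. Usui \cite{Usu83} proposed to use the mixed Hodge structure of a surface together with its canonical curve, and proved an infinitesimal Torelli theorem for certain surfaces with a smooth canonical curve. This leads to the following.

\begin{question*}
Do the periods of an arbitrary logarithmic volume pluriform determine its birational type locally? Do they determine it up to finitely many possibilities in a bounded family?
\end{question*}

We answer both questions affirmatively. For simplicity, let us first describe the periods when $m=1$. Assume that $\dv\omega$ has simple normal crossing support, with polar locus $P$ and zero locus $D^+$. The \emph{periods} of $\omega$ are its integrals over $n$-chains in $X\smallsetminus P$ with boundary in $D^+$. They form a class in $H^n(X\smallsetminus P, D^+\smallsetminus P;\C)$. For $m>1$ we integrate $\varpi=\omega^{1/m}$ on a cyclic cover. For a \emph{logarithmic family} $(\X/S,\D,\omega)$, that is, a log smooth projective family of such forms (Definition~\ref{def:family}), we obtain a holomorphic map $\Per$ from the universal cover $\widetilde S$ to a vector space. Any algebraic family of pairs $(X,\omega)$ becomes a finite union of logarithmic families after stratifying the base and resolving singularities.

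\begin{introtheorem}\label{thA}
Let $(\X/S,\D,\omega)$ be a logarithmic family. If two points $s,s'\in\widetilde S$ lie in the same connected component of a fiber of $\Per$, then $(\X_s,\omega_s)\bir(\X_{s'},\omega_{s'})$.
\end{introtheorem}

There is no restriction on the Kodaira dimension or on the multiplicities of the zeros. Only the periods of the single form $\varpi$ are used, and the rest of the Hodge filtration plays no role. In the language of pairs, Theorem~\ref{thA} is a Torelli theorem for sub-log canonical pairs $(X,\Theta)$ with $K_X+\Theta\sim_\Q0$, where $\Theta$ need not be effective. The results of \cite{Amb05,Ser26} quoted above concern an effective klt boundary.

The relative cohomology groups of the fibers form a variation of mixed Hodge structures. Fix a graded polarization of it. The \emph{polarized periods} of a fiber consist of its graded-polarized integral mixed Hodge structure and the class $[\varpi_s]$.

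\begin{introtheorem}\label{thB}
In a logarithmic family, the fibers with given polarized periods have only finitely many birational types $(\X_s,\omega_s)$.
\end{introtheorem}

Uniqueness fails already for Calabi--Yau threefolds \cite{OR18,BCP20}. As applications, we prove a rigidity theorem and a converse to Theorem~\ref{thA}.

\begin{introtheorem}\label{thC}
Suppose that the fibers of a logarithmic family over a Zariski dense subset of $S$ have isomorphic polarized periods. Then $(\X_s,\omega_s)\bir(\X_{s'},\omega_{s'})$ for all $s,s'\in S$.
\end{introtheorem}

\begin{introtheorem}\label{thD}
Let $(\X/S,\D,\omega)$ be a logarithmic family such that $\omega$ is a regular pluricanonical form with zero locus $\D$. Let $\gamma$ be a holomorphic map from a disc to $S$. Then the periods are constant along $\gamma$ if and only if the pairs $(\X_{\gamma(t)},\omega_{\gamma(t)})$ are all birational.
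\end{introtheorem}

The proof of Theorem~\ref{thA} has three steps. First, a holomorphic version of Moser's method \cite{Mos65} lifts a vector field from the base to a volume-preserving vector field $v$ on the family. If $\omega$ has no zeros, this finishes the proof. In general $v$ may have poles along the zeros of $\omega$. Second, we show that $v$ nevertheless induces a holomorphic vector field on the base of the Iitaka fibration. This rests on an integral estimate (Lemma~\ref{lem:estimate}) in the spirit of Yau's $L^p$ Liouville theorem \cite{Yau76}. The relative periods are exactly what makes the boundary terms in this estimate vanish. Third, the flow of $v$ gives an analytic isomorphism over a Zariski open subset of the Iitaka base. It may be transcendental, and we use a polarization to replace it with a birational map (Proposition~\ref{prop:alg}).

\begin{remark}
We use the existence of good minimal models, established in the recent preprints \cite{OAI26,HJL26}. It enters only through Construction~\ref{con:mmp}. By \cite[Theorem 1.2]{HMX18}, it suffices to know it for one fiber $(\X_s,\B_s)$, with $\B$ as in Definition~\ref{def:family}. So these preprints are not needed if $n\le3$, or if $(\X_s,\B_s)$ is klt of log general type \cite{BCHM10}.
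\end{remark}

\begin{remark}
Theorem~\ref{thA} fails for poles of higher order and for K\"ahler families (Examples~\ref{ex:poles} and~\ref{ex:kahler}). Theorem~\ref{thB} concerns bounded families. We do not prove that the periods themselves bound the degree, which would be needed to answer the first question in \cite{Ser26} for K-trivial varieties of unbounded degree.
\end{remark}

\section{Preliminaries}

\subsection{Notation and conventions}
We work over $\C$. Varieties are irreducible and quasi-projective, and points are closed unless stated otherwise. For the minimal model program we follow \cite{KM98,Kol13}. A \emph{stratum} of a simple normal crossing divisor on $X$ is an irreducible component of an intersection of its components. We count $X$ itself as a stratum.

\begin{definition}\label{def:family}
A \emph{logarithmic family} $(\X/S,\D,\omega)$ consists of
\begin{itemize}
\item a smooth projective morphism $\pi\colon\X\to S$ of smooth varieties with connected fibers of dimension $n\geq1$;
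\item a reduced simple normal crossing divisor $\D=\sum\D_i$ whose strata are smooth over $S$;
\item a rational section $\omega$ of $mK_{\X/S}$ with $\frac1m\dv\omega=\sum(\delta_i-1)\D_i$, where all $\delta_i\ge0$.
\end{itemize}
We put
\[
\Pol=\sum_{\delta_i=0}\D_i,\qquad \D^+=\D-\Pol,\qquad
\B=\sum_{\delta_i<1}(1-\delta_i)\D_i,\qquad
\Z=\sum_{\delta_i>1}(\delta_i-1)\D_i.
\]
Then $(\X,\B)$ is a dlt pair and $K_{\X/S}+\B\sim_\Q\Z$.
\end{definition}

If $\delta_i>0$, we denote by $\rho_i$ the number in $(0,1]$ congruent to $\delta_i$ modulo $\Zi$. If $\delta_i=0$, we put $\rho_i=0$. Thus $\delta_i-\rho_i$ is a non-negative integer, and it is positive only for the components of $\Z$. Local equations of the divisors $\D_i$ are denoted by $z_i$.

Let $\W$ be a stratum of $\Pol$. The iterated residue of $\omega$ is a relative pluriform $\omega_\W$ on $\W$. We have $\frac1m\dv\omega_\W=\sum(\delta_i-1)\D_i|_\W$, where the sum runs over the $\D_i$ not containing $\W$.

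\subsection{Periods}

\begin{construction}\label{con:periods}
Let $(X,D,\omega)$ be a fiber of a logarithmic family, and put $U=X\smallsetminus D$. The $m$-th roots of $\omega$ form a $\mu_m$-torsor $\widehat U\to U$, possibly disconnected, with a tautological $n$-form $\varpi$. Let $\widehat X$ be the normalization of $X$ in $\widehat U$, and let $\widehat P,\widehat D^+$ be the preimages of $P,D^+$. Put
\[
H=H^n(\widehat X\smallsetminus\widehat P,\ \widehat D^+\smallsetminus\widehat P;\ \Zi)/\text{torsion}.
\]

Forms on $\widehat U$ that transform under $\mu_m$ in the same way as $\varpi$ are forms on $U$ with values in a unitary local system $\LL$ of rank one. Locally, $\varpi$ is $\prod z_i^{\delta_i}$ times a generator of $\Omega^n_X(\log D)$. Let $\K^p$ be the sheaf of $\LL$-valued forms given locally by
\[
\K^p=\prod z_i^{\rho_i}\cdot\Omega^p_X(\log D).
\]
By the logarithmic Poincar\'e lemma, the complex $\K^\bullet$ is quasi-isomorphic to $R\iota_*j_!\LL$, where $j\colon U\to X\smallsetminus P$ and $\iota\colon X\smallsetminus P\to X$ are the inclusions. Hence $\HH^n(X,\K^\bullet)$ is a $\mu_m$-eigenspace of $H_\C$. Since $\varpi\in H^0(X,\K^n)$, we get a class $[\varpi]\in H_\C$.

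A logarithmic family is topologically locally trivial, so the groups $H_s$ form a local system on $S$. We fix a base point $s_0$ and define $\Per\colon\widetilde S\to H_{s_0}\otimes\C$ by parallel transport of $[\varpi_s]$. The local system underlies an admissible graded-polarizable variation of mixed Hodge structures \cite{Del74,SZ85,Sai90}.
\end{construction}

\begin{lemma}\label{lem:degeneration}
The spectral sequence $E_1^{p,q}=H^q(X,\K^p)\Rightarrow\HH^{p+q}(X,\K^\bullet)$ degenerates at $E_1$.
\end{lemma}

\begin{proof}
Put $\Delta=\sum\delta_iD_i$ and $L=\Os_X(K_X+D-\lfloor\Delta\rfloor)$. The form $\omega$ gives an isomorphism $L^{\otimes m}\cong\Os_X(m\{\Delta\})$. Let $D'$ be the sum of the $D_i$ for which $\delta_i$ is a positive integer. Then $\K^\bullet=\Omega^\bullet_X(\log D)(-D')\otimes L^{-1}$, with the connection defined by the cyclic cover. The divisors $P$, $D'$ and $\{\Delta\}$ have pairwise no common components. So the assertion is \cite[Theorem 3.2]{EV92}.
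\end{proof}

We also use the algebraicity of mixed period maps.

\begin{theorem}[{\cite[Theorem 1.1]{BBT23}}]\label{th:BBT}
Let $\phi\colon S\to\Gamma\backslash M$ be the period map of an admissible graded-polarized integral variation of mixed Hodge structures, where $\Gamma$ is arithmetic. Then $\phi$ is an algebraic morphism followed by a closed immersion. In particular, its fibers are Zariski closed.
\end{theorem}

\subsection{Minimal models}

\begin{theorem}[{\cite{OAI26}, \cite[Theorem 1.1]{HJL26}}]\label{th:GMM}
Let $(\X,\B)$ be a log canonical pair, projective over a variety $S$. If $K_\X+\B$ is pseudo-effective over $S$, then $(\X,\B)$ has a good minimal model over $S$.
\end{theorem}

\begin{construction}\label{con:mmp}
Let $(\X/S,\D,\omega)$ be a logarithmic family. We run a $(K_\X+\B)$-MMP over $S$ with scaling of an ample divisor. By Theorem~\ref{th:GMM} and \cite[Corollary 2.9]{HX13}, it ends with a $\Q$-factorial dlt good minimal model $(\X',\B')$. The transform $\Z'$ of $\Z$ is semiample over $S$. It defines a contraction $g\colon\X'\to\Y$ over $S$, and $\Z'=g^*\Z_\Y$ for an effective $\Q$-Cartier divisor $\Z_\Y$ that is ample over $S$.
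\end{construction}

\begin{lemma}\label{lem:mmp}
In Construction~\ref{con:mmp} the following hold.
\begin{enumerate}
\item The map $\X\smallsetminus\Supp\Z\to\X'\smallsetminus\Supp\Z'$ is an open embedding, and the complement of its image has codimension at least two.
\item The morphism $\X'\to S$ is flat. Every fiber $\X'_s$ is a normal variety birational to $\X_s$.
\item Let $k$ be sufficiently divisible and let $f\in H^0(\Y,k\Z_\Y)$, viewed as a rational function. Then $\dv f+k\Z\ge0$ on $\X$.
\item Let $\W$ be a stratum of $\Pol$. Its transform $\W'\subseteq\X'$ is normal. Let $x\in\W'$ be a point at which $\W'\to S$ is smooth, and suppose that $f$ generates $\Os_\Y(k\Z_\Y)$ at $g(x)$. Then near $x$ the relative measure $|f|^{2/k}|\omega_\W|^{2/m}$ is bounded below by a smooth positive one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The exceptional locus of each step of the MMP is covered by curves negative on the transform of $\Z$, so it lies in the support of this transform. Moreover, the MMP extracts no divisors.

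(2) Let $H_1,\dots,H_d$ be the pullbacks of coordinate hypersurfaces at $s$, where $d=\dim S$. Over a neighborhood of $s$, the pair $(\X,\B+\sum H_j)$ is dlt and every step of the MMP is negative for it. Hence $(\X',\B'+\sum H'_j)$ is dlt, and $\X'\dashrightarrow\X$ is an isomorphism at the generic point of each of its log canonical centers \cite[Lemma 3.38, Corollary 3.44]{KM98}. The irreducible components of $\X'_s=\bigcap H'_j$ are such centers, and they are normal \cite[Theorem 4.16]{Kol13}. Therefore $\X'_s$ is irreducible, generically reduced and birational to $\X_s$. Since $\X'$ is Cohen--Macaulay, $\X'_s$ is reduced and $\X'\to S$ is flat.

(3) By the negativity lemma, on a common resolution the pullback of $\Z$ is at least the pullback of $\Z'$.

(4) The stratum $\W$ is not contained in $\Supp\Z$. By (1), $\W'$ is a log canonical center of $(\X',\B')$, so it is normal. Near $x$ the pluriform $f\omega^{k/m}$ has divisor $-k\B'$, so it generates $\Os_{\X'}(k(K_{\X'/S}+\B'))$. By adjunction \cite[Theorem 4.19]{Kol13}, the divisor of its residue $f\omega_\W^{k/m}$ on $\W'$ is $-k$ times the different. The different is effective, and the assertion follows.
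\end{proof}

\section{Main results}

In Sections~\ref{sec:lift} and~\ref{sec:base} we fix a logarithmic family, a disc $T$ with coordinate $t$, and a holomorphic map $\gamma\colon T\to S$ along which the periods are constant. A subscript $T$ denotes base change by $\gamma$.

\subsection{The lifted vector field}\label{sec:lift}

\begin{lemma}\label{lem:lift}
There is a meromorphic vector field $v$ on $\X_T$ such that
\begin{enumerate}
\item $v(t)=1$;
\item the Lie derivative of $dt\wedge\varpi$ along $v$ vanishes;
\item locally, $\prod z_i^{\delta_i-\rho_i}\cdot v$ is holomorphic and tangent to every component of $\D_T$.
\end{enumerate}
For every stratum $\W$ of $\Pol$, the field $v$ restricts to a meromorphic vector field on $\W_T$ with the same properties with respect to $\varpi_\W=\omega_\W^{1/m}$.
\end{lemma}

\begin{proof}
On $\X_T$ consider the complexes
\[
\K^\bullet_\abs=\prod z_i^{\rho_i}\cdot\Omega^\bullet_{\X_T}(\log\D_T),\qquad
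\K^\bullet_\rel=\prod z_i^{\rho_i}\cdot\Omega^\bullet_{\X_T/T}(\log\D_T)
\]
of $\LL$-valued forms. They fit into an exact sequence
\begin{equation}\label{eq:seq}
0\to dt\wedge\K^{\bullet-1}_\rel\to\K^\bullet_\abs\to\K^\bullet_\rel\to0.
\end{equation}
The flat sections of $R^n\pi_*\K^\bullet_\rel$ are those coming from $\HH^n(\X_T,\K^\bullet_\abs)$. Since $[\varpi]$ is flat, it is killed by the connecting homomorphism of \eqref{eq:seq}.

Keeping only the terms of degree at least $n$ in \eqref{eq:seq}, we obtain an exact sequence
\[
\{\text{closed forms in }H^0(\X_T,\K^n_\abs)\}\to H^0(\X_T,\K^n_\rel)\xrightarrow{\ \partial\ }\HH^n(\X_T,\K^{\ge n-1}_\rel).
\]
We have just seen that $\partial\varpi$ maps to zero in $\HH^n(\X_T,\K^\bullet_\rel)$. Lemma~\ref{lem:degeneration} and semicontinuity show that the sheaves $R^q\pi_*\K^p_\rel$ are locally free and commute with base change. So the relative spectral sequence degenerates as well. As $T$ is Stein, the map $\HH^n(\X_T,\K^{\ge n-1}_\rel)\to\HH^n(\X_T,\K^\bullet_\rel)$ is injective. Thus $\partial\varpi=0$, and $\varpi$ lifts to a closed form $\widetilde\varpi\in H^0(\X_T,\K^n_\abs)$.

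Define $v$ by the contraction formula $\iota_v(dt\wedge\varpi)=\widetilde\varpi$. Both forms take values in $\LL$, so $v$ is single-valued. Property (1) follows from $dt\wedge\widetilde\varpi=dt\wedge\varpi$. Property (2) follows from $d\widetilde\varpi=0$ and Cartan's formula. Property (3) follows by comparing the exponents of the two forms.

For the last assertion, we work near a general point of $\W_T=\{z_1=\dots=z_c=0\}$. In local coordinates $t,z_1,\dots,z_n$ write
\[
\varpi=u\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_c}{z_c}\wedge dz_{c+1}\wedge\dots\wedge dz_n,\qquad
v=\partial_t+\sum_{i\le c}a_iz_i\partial_{z_i}+\sum_{i>c}a_i\partial_{z_i},
\]
with $u,a_i$ holomorphic. Property (2) reads
\[
\partial_tu+\sum_{i\le c}z_i\partial_{z_i}(ua_i)+\sum_{i>c}\partial_{z_i}(ua_i)=0.
\]
The first sum vanishes on $\W_T$, and what remains is property (2) for $\varpi_\W$. Properties (1) and (3) restrict directly.
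\end{proof}

\begin{remark}
If $\Z=0$, then $v$ is holomorphic, and its flow identifies the fibers together with their forms. This is the classical case. In general $v$ is holomorphic off $\Supp\Z_T$.
\end{remark}

The next estimate is the main step in controlling the poles of $v$. It uses the inequality $\rho_i>0$ along $\D^+$. For integral $\delta_i$, this inequality is available because the periods are taken relative to $\D^+$.

\begin{lemma}\label{lem:estimate}
Let $\W$ be a stratum of $\Pol$ and let $M$ be a connected component of $\W_T$. Let $E=\sum E_i$ be the divisor cut out on $M$ by the $\D_i$ not containing $\W$, and let $\nu=|dt\wedge\varpi_\W|^2$ be the associated measure. Let $f\neq0$ be a meromorphic function on $M$ that is holomorphic off $E$ and vanishes along every $E_i$ with $\delta_i=0$. Let $p>0$. If $|f|^p$ is locally $\nu$-integrable on $M$, then so is $|f|^p\,|v(f)/f|^2$.
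\end{lemma}

\begin{proof}
For $R>0$ define a function on $M\smallsetminus E$ by
\[
\Psi_R=\begin{cases}|f|^p&\text{if }|f|^p\le R,\\ R+R\log(|f|^p/R)&\text{if }|f|^p\ge R.\end{cases}
\]
It is a convex increasing function of $\log|f|$, so it is continuous and plurisubharmonic. We have $\Psi_R\le|f|^p$, and $\Psi_R\le C_{R,\varepsilon}|f|^\varepsilon$ for every $0<\varepsilon\le p$.

On $M\smallsetminus E$ the field $v$ is holomorphic. Hence $v\bar v\Psi_R=\partial\bar\partial\Psi_R(v,\bar v)$ is a non-negative distribution. It equals $\frac{p^2}{4}|f|^p|v(f)/f|^2$ on the open set $\{0<|f|^p<R\}$. Both $v$ and $\bar v$ preserve $\nu$. Integrating by parts twice, we get
\begin{equation}\label{eq:parts}
\frac{p^2}{4}\int_{\{|f|^p<R\}}\varphi\,|f|^p\Bigl|\frac{v(f)}{f}\Bigr|^2d\nu\ \le\ \int\Psi_R\cdot v\bar v\varphi\ d\nu
\end{equation}
for every smooth $\varphi\ge0$ with compact support in $M\smallsetminus E$.

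Let $a\ge0$ be a smooth function with compact support in $T$. From now on we work over $\Supp a$, which is a compact part of $M$. Let $s_i$ be the canonical section of $\Os_M(E_i)$, choose smooth metrics on these line bundles, and put
\[
\ell=-\sum\log|s_i|^2,\qquad G=\prod|s_i|^{-(\delta_i-\rho_i)}.
\]
The function $G$ is bounded below by a positive constant. The form $\partial\ell$ has logarithmic poles and $\partial\bar\partial\ell$ extends smoothly over $E$. So Lemma~\ref{lem:lift}(3) gives $|v\ell|\le CG$ and $|v\bar v\ell|\le CG^2$.

Choose a smooth non-increasing function $\theta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $j\ge1$ put $\varphi_j=a(t)\,\theta(\ell/j)$. Then
\[
\bigl|v\bar v\varphi_j-\theta(\ell/j)\,\partial_t\partial_{\bar t}a\bigr|\le C'G^2/j,
\]
with $C'$ independent of $j$.

We claim that $\Psi_RG^2$ is locally $\nu$-integrable. Locally, $f$ is $\prod z_i^{c_i}$ times a holomorphic function, where $c_i\in\Zi$ and $c_i\ge1$ whenever $\rho_i=0$. The density of $\Psi_RG^2\nu$ with respect to the Lebesgue measure is therefore at most a constant times
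\[
\prod|z_i|^{\varepsilon c_i+2\rho_i-2}.
\]
For small $\varepsilon>0$ every exponent is greater than $-2$. This proves the claim.

Now put $\varphi=\varphi_j$ in \eqref{eq:parts} and let $j\to\infty$. By the claim the error term tends to zero, and we obtain
\[
\frac{p^2}{4}\int_{\{|f|^p<R\}}a\,|f|^p\Bigl|\frac{v(f)}{f}\Bigr|^2d\nu\ \le\ \int|f|^p\,|\partial_t\partial_{\bar t}a|\,d\nu.
\]
The right-hand side is finite and independent of $R$. Letting $R\to\infty$ completes the proof.
\end{proof}

\subsection{The base of the Iitaka fibration}\label{sec:base}
In this subsection we also assume that $S$ is affine and that $\gamma(T)$ is Zariski dense in $S$. Then the preimage in $T$ of any proper closed subvariety of $S$ is discrete.

We apply Construction~\ref{con:mmp}. By Lemma~\ref{lem:mmp}(2), the complex space $\X'_T$ is normal and irreducible. Let $Y$ be the normalization of the reduced space underlying $\Y_T$. The induced map $g\colon\X'_T\to Y$ is proper and surjective with connected fibers, so $g_*\Os_{\X'_T}=\Os_Y$. Let $Z\subset Y$ be the preimage of $\Supp\Z_\Y$, and put $Y^\circ=Y\smallsetminus Z$. The fibers of $Y\to T$ are irreducible and not contained in $Z$. Hence every component of $Z$ dominates $T$.

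By Lemma~\ref{lem:mmp}, the complement of $\X_T\smallsetminus\Supp\Z_T$ in $g^{-1}(Y^\circ)$ contains no fiber, and it has codimension at least two in the fibers outside a discrete subset of $T$. By normality, $v$ extends to a holomorphic vector field on $g^{-1}(Y^\circ)$. Here a vector field on a singular space means a derivation of the structure sheaf. Since $g_*\Os_{\X'_T}=\Os_Y$, the field $v$ descends to a holomorphic vector field $w$ on $Y^\circ$.

\begin{proposition}\label{prop:base}
The field $w$ extends to a holomorphic vector field on $Y$ tangent to $Z$.
\end{proposition}

\begin{proof}
Since $Y$ is normal, it suffices to check this at a general point of each component $\Lambda$ of $Z$. Such a point lies over any prescribed dense open subset of $S$. We may therefore work where $\Y$ and the transforms of all strata of $\Pol$ are flat over $S$ with normal fibers. There $Y=\Y_T$.

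Choose a stratum $\W$ of $\Pol$ that is minimal among those with $g(\W')=\Y$. Let $\Sigma\subset\Y$ be the union of the images $g(\W_1')$, where $\W_1\subsetneq\W$ runs over the smaller strata of $\Pol$. Each of these images is a proper subvariety of $\Y$ not contained in $\Supp\Z_\Y$. So $\Sigma\cap\Supp\Z_\Y$ has codimension at least two, and a general point of $\Lambda$ lies outside $\Sigma$.

For $k$ large and divisible, there are sections $f_0,\dots,f_N\in H^0(\Y,\mathcal I_\Sigma(k\Z_\Y))$ that embed $\Y\smallsetminus\Sigma$ into $\Pp^N_S$. After taking general linear combinations, each of them generates $\Os_\Y(k\Z_\Y)$ at a general point of $\Lambda$. Let $f$ be one of them, viewed as a rational function. The function $w(f)/f$ is meromorphic along $\Lambda$, because its pullback $v(f)/f$ is meromorphic. We claim that it has no pole along $\Lambda$.

Consider $f$ on $\W_T$. By Lemma~\ref{lem:mmp}(3), it has poles only along the $E_i$ with $\delta_i>1$, and their orders are at most $k(\delta_i-1)$. By the choice of $\Sigma$, it vanishes along the $E_i$ with $\delta_i=0$. The density of $\nu$ is comparable to $\prod|z_i|^{2\delta_i-2}$, so $|f|^{2/k}$ is locally $\nu$-integrable. Lemma~\ref{lem:estimate} with $p=2/k$ shows that
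\begin{equation}\label{eq:finite}
\int\Bigl|\frac{v(f)}{f}\Bigr|^2\,|f|^{2/k}\,d\nu<\infty
\end{equation}
on the part of $\W_T$ over any compact subset of $T$. The same integral can be computed on $\W'_T$.

The map $\W'_T\to\Y_T$ is proper and surjective, and $\Z_\Y$ is $\Q$-Cartier. So some prime divisor $\Lambda'\subset\W'_T$ dominates $\Lambda$. At a general point $x\in\Lambda'$ the map $\W'_T\to T$ is smooth. By Lemma~\ref{lem:mmp}(4), the measure $|f|^{2/k}\nu$ is bounded below near $x$ by a smooth positive measure. Hence \eqref{eq:finite} shows that the pullback of $w(f)/f$ is square integrable near $x$. A function with a pole along a divisor is not square integrable. This proves the claim.

Consequently the functions
\[
w(t)=1,\qquad w\Bigl(\frac{f_i}{f_0}\Bigr)=\frac{f_i}{f_0}\Bigl(\frac{w(f_i)}{f_i}-\frac{w(f_0)}{f_0}\Bigr)
\]
are holomorphic at a general point $y\in\Lambda$. The functions $t$ and $f_i/f_0$ include a system of local coordinates at $y$, so $w$ is holomorphic at $y$. Finally, $f_0$ has a pole along $\Lambda$ and $w(f_0)/f_0$ does not. This means that $w$ is tangent to $\Lambda$.
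\end{proof}

\begin{corollary}\label{cor:flow}
Let $\A$ be a line bundle on $\X'$. Put $V_t=g^{-1}(Y^\circ_t)$. For all $t$ near $0$ there is a biholomorphism $\Phi\colon V_0\to V_t$, covering an algebraic isomorphism $Y^\circ_0\to Y^\circ_t$, such that
\[
\Phi^*\omega_t=\omega_0\qquad\text{and}\qquad\Phi^*c_1(\A|_{V_t})=c_1(\A|_{V_0})\ \text{ in } H^2(V_0,\Zi).
\]
\end{corollary}

\begin{proof}
Holomorphic vector fields on complex spaces have local flows \cite{Kau65}. Since $Y\to T$ is proper and $w(t)=1$, the flow of $w$ along the segment $[0,t]$ gives a biholomorphism $Y_0\to Y_t$ preserving $Z$. It is algebraic because the fibers are projective. The field $v$ is holomorphic on $g^{-1}(Y^\circ)$ and lifts $w$, and $g$ is proper. So the flow of $v$ exists over the trajectories of $w$ in $Y^\circ$, and it defines $\Phi$. By Lemma~\ref{lem:lift}(1),(2), it preserves $\omega$. The flow also gives a homotopy in $\X'_T$ between $\Phi$ and the inclusion of $V_0$. This proves the equality of Chern classes.
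\end{proof}

\subsection{The fibers of the Iitaka fibration}
The map $\Phi$ need not extend meromorphically over $Z$. We now show that its existence forces the existence of an algebraic map.

\begin{proposition}\label{prop:alg}
For $i=0,1$ let $g_i\colon V_i\to Y$ be a projective contraction of normal varieties, $\omega_i$ a logarithmic volume $m$-pluriform on $V_i$, and $A_i$ a $g_i$-ample line bundle. Suppose that there is a biholomorphism $\Phi\colon V_0\to V_1$ over $Y$ with $\Phi^*\omega_1=\omega_0$ and $\Phi^*c_1(A_1)=c_1(A_0)$ in $H^2(V_0,\Zi)$. Then $(V_0,\omega_0)\bir(V_1,\omega_1)$.
\end{proposition}

\begin{proof}
The hypotheses are preserved when $Y$ is replaced by a dense Zariski open subset, and we do this freely. So we assume that $Y$ is smooth and affine with a nowhere vanishing top form $\eta$, and that the $g_i$ are flat with normal fibers. The relative pluriforms $\omega_i/\eta^m$ restrict to logarithmic volume pluriforms on the general fibers, as one sees on a log resolution. We assume that this holds for all fibers. Put $K=\C(Y)$.

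\emph{Step 1: a torsor with a holomorphic section.}
Consider the automorphisms of the generic fiber of $g_0$ that preserve its form. The identity component of this group spreads out to a smooth group scheme $G\to Y$ with connected fibers.

Let $I\to Y$ parametrize the form-preserving isomorphisms $V_{0,y}\to V_{1,y}$ whose graphs have the same Hilbert polynomial, with respect to $A_0$ and $A_1$, as the graphs of the maps $\Phi_y$. This scheme is of finite type, and $\Phi$ defines a holomorphic section $\sigma$ of it. The geometric generic fiber of $I$ is a finite disjoint union of $G$-torsors. After shrinking $Y$, the scheme $I$ is thus a $G$-torsor over a finite \'etale cover of $Y$. A holomorphic section of a finite \'etale cover is algebraic. Hence the component $I_1\subseteq I$ containing $\sigma(Y)$ is a $G$-torsor over $Y$. It suffices to show that $I_1$ has a rational section.

\emph{Step 2: reduction to a linear group.}
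The fibers of $g_0$ are normal, so we may assume that $Q=\Pic^0(V_0/Y)$ is an abelian scheme with $\Lie Q=R^1g_{0*}\Os_{V_0}$. For $\varphi\in I_1$ and $h\in G$ put
\[
\alpha(\varphi)=[\varphi^*A_1\otimes A_0^{-1}],\qquad\lambda(h)=[h^*A_0\otimes A_0^{-1}].
\]
The line bundle $\Phi^*A_1\otimes A_0^{-1}$ has zero first Chern class on $V_0$. By the exponential sequence, it comes from $H^1(V_0^\an,\Os)$. Therefore
\[
\alpha\circ\sigma=\exp\xi
\]
for a global holomorphic section $\xi$ of $\Lie Q$. The fibers of $I_1$ and $G$ are connected, so $\alpha$ and $\lambda$ are morphisms to $Q$. The connected group $G$ acts trivially on $Q$. Hence $\lambda$ is a homomorphism and $\alpha(\varphi\circ h)=\alpha(\varphi)+\lambda(h)$.

By Poincar\'e reducibility over $K$, after shrinking $Y$ there is a quotient $r\colon Q\to\overline Q$ whose restriction to $\lambda(G)$ is an isogeny. Then $\Lie G\to\Lie\overline Q$ is surjective, and it splits because $Y$ is affine. Lift $dr(\xi)$ to a holomorphic section $\zeta$ of $\Lie G$. Then $\sigma\circ\exp(-\zeta)$ is a holomorphic section of
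\[
(r\circ\alpha)^{-1}(0)\subseteq I_1,
\]
which is a torsor under $N=\ker(r\circ\lambda)$. As in Step 1, the component $I_2$ containing this section is a torsor under the identity component $\TT$ of $N$.

The group $\ker\lambda$ preserves an ample line bundle, so its fibers are linear algebraic groups. It has finite index in $N$. Therefore the fibers of $\TT$ are linear too.

\emph{Step 3: the group $\TT$ is a torus.}
Suppose that $\mathbb G_a$ acts non-trivially on a fiber $F$ and preserves its form. Then $F$ is equivariantly birational to $\mathbb A^1\times F'$, with $\mathbb G_a$ acting by translations of the coordinate $x$ on $\mathbb A^1$. An invariant volume $m$-pluriform is the product of $(dx)^m$ and a pluriform on $F'$. It has a pole of order $2m$ along $x=\infty$, so it is not logarithmic. Hence the fibers of $\TT$ contain no $\mathbb G_a$. A connected linear group with this property is a torus.

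\emph{Step 4: the torsor $I_2$ is generically trivial.}
Let $d$ be the degree of a splitting field of $\TT_K$. By Hilbert's Theorem 90, $d$ annihilates $H^1(K,\TT_K)$. The Kummer sequence gives an exact sequence
\[
H^1_{\text{\'et}}(Y,\TT)\xrightarrow{\ d\ }H^1_{\text{\'et}}(Y,\TT)\to H^2_{\text{\'et}}(Y,\TT[d]).
\]
The last group is isomorphic to $H^2(Y^\an,\TT[d])$ by Artin's comparison theorem. Since $I_2$ is analytically trivial, its class maps to zero there. So this class is divisible by $d$, and its restriction to $K$ vanishes. A $K$-point of $I_2$ is the required birational map.
\end{proof}

\subsection{The Torelli theorems}

\begin{proof}[Proof of Theorem~\ref{thA}]
Any two points of a connected analytic set are joined by a finite chain of holomorphic discs. So it suffices to consider a holomorphic map $\gamma\colon T\to S$ with constant periods. Let $S'$ be a resolution of the Zariski closure of $\gamma(T)$. Then $\gamma$ lifts to $S'$, and the pullback of our family to $S'$ is again logarithmic. Thus we may assume that $\gamma(T)$ is Zariski dense in $S$.

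It is enough to show that the birational type of the fibers is constant near each point of $T$, which we take as the origin. Shrinking $T$ preserves Zariski density, so we may also assume that $S$ is affine. Apply Corollary~\ref{cor:flow} with $\A$ ample over $S$. By Proposition~\ref{prop:alg}, we have $(V_0,\omega_0)\bir(V_t,\omega_t)$ for all $t$ near $0$. By Lemma~\ref{lem:mmp}(2), we have $(V_t,\omega_t)\bir(\X_{\gamma(t)},\omega_{\gamma(t)})$ for every $t$, including $t=0$.
\end{proof}

Theorem~\ref{thB} follows from a more precise statement.

\begin{theorem}\label{th:finite}
Let $(\X/S,\D,\omega)$ be a logarithmic family with a fixed graded polarization of its variation. Let $H_\star$ be a graded-polarized integral mixed Hodge structure and $e_\star\in H_\star\otimes\C$. Put
\[
S_\star=\{s\in S:\ (H_s,[\varpi_s])\cong(H_\star,e_\star)\}.
\]
Then $S_\star$ is the union of the images of finitely many morphisms $S_j\to S$ from smooth varieties along which the periods are constant. In particular, the pairs $(\X_s,\omega_s)$ with $s\in S_\star$ have finitely many birational types.
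\end{theorem}

\begin{proof}
The group $\Aut(H_\star)$ is finite. Indeed, a polarized pure integral Hodge structure has finitely many automorphisms. An automorphism of a mixed Hodge structure that is trivial on the weight graded pieces is trivial, by strictness.

Let $\Gamma$ be the group of all automorphisms of the lattice $H_{s_0}$ preserving the weight filtration and the graded polarization. The set of points $s$ with $H_s\cong H_\star$ is empty or a fiber of the period map $S\to\Gamma\backslash M$. By Theorem~\ref{th:BBT} it is Zariski closed. Partition it into finitely many smooth varieties, and let $S'$ be one of them.

On $S'$ the local lifts of the period map take values in one $\Gamma$-orbit, so they are constant. Hence the monodromy over $S'$ lies in the finite group $\Aut(H_\star)$. On a finite \'etale cover $S''\to S'$ the variation is constant, and $[\varpi]$ becomes a holomorphic map $e\colon S''\to H_\star\otimes\C$.

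This map is algebraic. Indeed, $[\varpi]$ is an algebraic section of the de Rham bundle. The Gauss--Manin connection has regular singularities and trivial monodromy on $S''$, so its flat frames are algebraic \cite{Del70}.

The preimage of $S_\star$ in $S''$ is $e^{-1}(\Aut(H_\star)\cdot e_\star)$. It is therefore Zariski closed. We partition it into finitely many smooth varieties $S_j$, and $e$ is constant on each of them. The last assertion follows from Theorem~\ref{thA} applied over each $S_j$.
\end{proof}

\begin{remark}
One can replace the vector $[\varpi]$ with the line it spans; this vector is non-zero by Lemma~\ref{lem:degeneration}. The same proof gives finitely many $S_j$ on which $e=c(s)e_j$, with $c$ an invertible regular function. We then apply Theorem~\ref{thA} to $c^{-m}\omega$. The conclusion is that the sub-pairs $(\X_s,-\frac1m\dv\omega_s)$ lie in finitely many crepant birational classes.
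\end{remark}

\section{Applications}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem~\ref{thC}]
Some $S_\star$ is Zariski dense, so one of the morphisms $S_j\to S$ in Theorem~\ref{th:finite} is dominant. Then $[\varpi]$ is flat on a non-empty open subset of $S$, hence on all of $S$. Now Theorem~\ref{thA} applies.
\end{proof}

The next statement needs neither a bounded family nor a polarization.

\begin{corollary}
Let $\Pi\subset\C$ be a countable set. There are only countably many birational types of logarithmic volume pluriforms that have a model $(X,D,\omega)$ with all periods in $\Pi$.
\end{corollary}

\begin{proof}
By the countability of Hilbert schemes, all triples $(X,D,\omega)$ occur in countably many logarithmic families. In each family, countably many values of $\Per$ have all periods in $\Pi$. Each fiber of $\Per$ has countably many connected components. We conclude by Theorem~\ref{thA}.
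\end{proof}

\subsection{Pluricanonical forms}

\begin{proof}[Proof of Theorem~\ref{thD}]
One implication is Theorem~\ref{thA}. Conversely, suppose that all fibers over $\gamma(T)$ are birational to one of them, say $(X_0,\omega_0)$. As before, we may assume that $\gamma(T)$ is Zariski dense in $S$. Then $\gamma(T)$ is not contained in a countable union of proper subvarieties. The graphs of form-preserving birational maps $X_0\dashrightarrow\X_s$ are parametrized by countably many varieties over $S$, so one of these varieties $S'$ dominates $S$. It suffices to prove that $[\varpi]$ is flat on a dense open subset of $S'$. Replacing $S$ by such a subset, we may assume that there is a form-preserving birational map $X_0\times S\dashrightarrow\X$ over $S$.

A regular pluricanonical form on a smooth projective variety vanishes along every exceptional divisor over it. So the divisorial valuations at which $\omega_s$ has order zero are exactly the prime divisors of $U_s=\X_s\smallsetminus\D_s$. Consequently the maps $U_0\dashrightarrow U_s$ are isomorphisms in codimension one. After shrinking $S$, we obtain a family of common open subsets $O_s$ of $U_0$ and $U_s$ whose complements have dimension at most $n-2$. Let $\widehat O_s$ be their cyclic covers. We may assume that the groups $H^n_c(\widehat O_s)$ form a variation of mixed Hodge structures.

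Since $\Pol=0$, we have $H_s\otimes\C=H^n_c(\widehat U_s,\C)$. Consider the morphisms of variations
\[
H^n_c(\widehat U_0)\longleftarrow H^n_c(\widehat O_s)\longrightarrow H^n_c(\widehat U_s).
\]
For an algebraic set of dimension at most $n-2$, the step $F^{n-1}$ of the Hodge filtration vanishes on all cohomology groups with compact support \cite{Del74}. By the long exact sequences and strictness, both arrows are isomorphisms on $F^{n-1}$ and on $F^n$. Each of the three spaces $F^n$ is the space of holomorphic $n$-forms on a smooth compactification. So there is a holomorphic section $e_s\in F^nH^n_c(\widehat O_s)$ that maps to $[\varpi_0]$ and to $[\varpi_s]$.

By Griffiths transversality, the derivatives of $e_s$ lie in $F^{n-1}$. They map to zero on the left, because $[\varpi_0]$ is constant. Hence they vanish, and $[\varpi_s]$ is flat.
\end{proof}

We finish with two examples showing that the hypotheses of Theorem~\ref{thA} are needed.

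\begin{example}\label{ex:poles}
Let $E_s$ be a non-isotrivial family of elliptic curves with holomorphic forms $dz$. On $E_s\times\Pp^1$ consider the form $dz\wedge dx$. It has no zeros and has a double pole along $x=\infty$. Off its poles it equals $-d(x\,dz)$, so all its periods vanish. However, the surfaces $E_s\times\Pp^1$ are not all birational.
\end{example}

\begin{example}\label{ex:kahler}
Let $E=\C/\Lambda$ be an elliptic curve and let $C$ be a curve of genus at least two. Choose non-zero holomorphic forms $\eta,\beta$ on $C$ with $\int_C\eta\wedge\bar\beta=0$. For $t\in\C$ put $X_t=(\widetilde C\times E)/\pi_1(C)$, where a loop $c$ translates $E$ by $t\int_c\bar\beta$. This is a holomorphic family of compact K\"ahler surfaces. The form $\omega_t=\eta\wedge dz$ vanishes exactly on the fibers over the zero set $\Sigma$ of $\eta$.

Under the natural diffeomorphism $X_t\cong C\times E$, the form $\omega_t$ becomes $\omega_0+t\,\eta\wedge\bar\beta$. The class of $\eta\wedge\bar\beta$ in $H^2(C,\Sigma;\C)\cong\C$ is zero, so the relative periods are constant. On the other hand, $X_t\to C$ is a principal $E$-bundle whose class in $H^1(C,\Os_C)/H^1(C,\Lambda)$ is $\pm t[\bar\beta]$. It has a multisection only if this class is torsion, which happens for countably many $t$. For all other $t$, the surface $X_t$ is not algebraic and is not bimeromorphic to $X_0=C\times E$. Thus the polarization in Proposition~\ref{prop:alg} cannot be dropped.
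\end{example}

\end{document}
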